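\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Permanent, transient and self-tuning Fano resonances\\ in saturable waveguide arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We treat the scattering of a continuous beam by the localized mode of a saturable impurity as a fully nonlinear initial value problem. For stable modes without internal oscillations, we prove that one mixing frequency decides the fate of a Fano resonance. If it lies outside the band, there is an angle at which the total transmitted power stays bounded for all propagation distances. If it lies inside, the mode grows according to an explicit equation and, except in one degenerate case, the resonance is lost. At the border between these regimes the beam itself tunes the mode into resonance.
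\end{abstract}

A localized excitation of a nonlinear lattice acts on a weak wave as an oscillating potential. The oscillation creates a closed channel, and transmission vanishes when a bound state of that channel resonates with the incoming wave. This Fano resonance was explained for discrete breathers in \cite{flach} and later predicted for Bose--Einstein condensates \cite{bec} (see \cite{review} for a review). Naether \emph{et al.} \cite{naether} found it for one saturable guide in a linear array and proposed it as a way to control light with light. These predictions rest on equations linearized around the localized mode, so they cannot tell how much light is reflected before the beam alters the mirror. Beyond the linear regime, amplitude-dependent resonances are known for a side-coupled defect \cite{side}, and two-frequency scattering states have been seen in simulations of nonlinear dimers \cite{dimer}. Closest to our work, Johansson and Aubry \cite{ja} found, by formal expansions and simulations, that a breather exposed to a standing wave grows as long as it can radiate a higher harmonic (see also \cite{joh,sol}). On the rigorous side, Kopylova \cite{kop} proved asymptotic stability of impurity modes under small localized perturbations of finite power. A continuous beam is not such a perturbation.

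In this letter we determine what a continuous beam of small amplitude $a$ does to the Fano mirror of \cite{naether}. We prove that, in an open region of parameters, the mirror reflects an unlimited amount of power while letting through only a bounded amount. We also prove a growth law for the localized mode on distances of order $a^{-4}$. Its mechanism is that of \cite{ja}; the proof, the closed form and the consequences for the resonance are, to our knowledge, new. The law shows that the resonances predicted in \cite{naether} for $\beta=10$, $\epsilon=5$ and mode amplitudes above $1.51$ are transient.

The array is described by
\begin{equation}
-i\dot u_n=u_{n+1}+u_{n-1}+V(|u_n|^2)u_n\delta_{n,0},\qquad V(I)=\epsilon-\frac{\beta}{1+I},\label{model}
\end{equation}
where a dot denotes $d/dz$. The right-hand side is globally Lipschitz on bounded sequences, so bounded data give a unique global solution. Let $D(\nu)=\sqrt{\nu^2-4}$ be the branch that is analytic off $[-2,2]$ and behaves like $\nu$ at infinity. On the band we take its limit from $\Im\nu<0$, which is $-i\sigma(\nu)$ with $\sigma(\nu)=\sqrt{4-\nu^2}$. We put $\sigma(\nu)=0$ outside the band and $y(\nu)=[\nu-D(\nu)]/2$. A beam with wave number $k\in(0,\pi)$ has frequency $\omega=2\cos k$, and $y(\omega)=e^{ik}$. We write $\sigma$ for $\sigma(\omega)$.

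First, we recall the localized modes. For $V=V(U^2)>0$, the unstaggered mode of amplitude $U>0$ is $Uy(\lambda)^{|n|}e^{i\lambda z}$, with $\lambda=\sqrt{4+V^2}$ and power $P=U^2\lambda/V$. Define
\[
B=\frac{\beta U^2}{(1+U^2)^2},\qquad A=V+B .
\]
We take $\beta>0$, since otherwise these modes have no Fano resonance. Staggered modes reduce to unstaggered ones under $u_n\to(-1)^n\bar u_n$, $(\beta,\epsilon)\to(-\beta,-\epsilon)$.

For $\Im\Omega\le0$ let $D_+=D(\lambda+\Omega)$ and $D_-=\overline{D(\lambda-\bar\Omega)}$. The characteristic determinant of the linearized problem is
\[
\Delta(\Omega)=(D_+-A)(D_--A)-B^2=(D_+-V)(D_--V)\,[1-BM(\Omega)],
\]
where
\[
M(\Omega)=\frac1{D_+-V}+\frac1{D_--V}=\frac2\pi\int_{-2}^2\frac{\sigma(\nu)\,d\nu}{(\lambda+\nu)[(\lambda-\nu)^2-\Omega^2]} .
\]
The integral follows from Cauchy's formula for $1/(D-V)$, whose only pole is at $\lambda$. It shows that $M$ is real only when $\Omega^2\le(\lambda-2)^2$, where it is positive and increases with $\Omega^2$, and when $\Omega^2\ge(\lambda+2)^2$, where it is negative. Hence $\Delta(\Omega)/\Omega^2$ has no zero in $\Im\Omega\le0$ exactly when $BM(\lambda-2)<1$, that is, when
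\begin{equation}
B<V\,\frac{r-1}{2-r},\qquad r=2\sqrt{\frac{\lambda}{\lambda+2}} .\label{S}
\end{equation}
We call $\mathcal S$ the open set of amplitudes satisfying (\ref{S}). These modes are linearly stable and have neither an internal mode nor a band-edge resonance. On $\mathcal S$ we have $P'(U)=(2U\lambda/V)[1-BM(0)]>0$, with $M(0)=4/(\lambda^2V)$. For $U\ge1$ the left side of (\ref{S}) decreases and the right side increases, so the condition is preserved when $U$ grows.

Next, we introduce the quantities that describe scattering. For $j=1,2$ put
\[
d_j=D\big(\lambda+j(\lambda-\omega)\big)-A,\qquad \Delta_j=\Delta\big(j(\omega-\lambda)\big).
\]
The linear transmission coefficient is $T(U,k)=\sigma^2d_1^2/|\Delta_1|^2$. The Fano resonance of \cite{naether} is $d_1=0$, or $\omega=\omega_F\equiv2\lambda-\sqrt{4+A^2}$. The nonlinear problem also involves
\begin{equation}
C_2=\frac{\sigma^2B}{U\Delta_1^2\Delta_2}\left[\frac{(d_1+B)^2(d_2+B)}{1+U^2}-B(d_1^2+Bd_2)\right],\qquad
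\Gamma(U)=\frac{2\sigma(2\omega-\lambda)\,|C_2|^2}{P'(U)} .\label{Gamma}
\end{equation}
We launch a semi-infinite beam at a mode with $U_0\in\mathcal S$ and $\lambda_0=\lambda(U_0)$:
\begin{equation}
u_n(0)=U_0e^{i\theta_0}y(\lambda_0)^{|n|}+iae^{ikn}\mathbf 1_{n<0}+w_n,\qquad \sum_n(1+n^2)|w_n|\le a .\label{data}
\end{equation}
The phase $\theta_0$ and the perturbation $w$ are arbitrary. Over a distance $z$ the beam delivers the power $\sigma a^2z$. The power transmitted past the impurity is $P_t(z)=\int_0^z2\Im(\bar u_0u_1)\,ds$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $2\omega-\lambda_0<-2$ and let $a$ be small enough. Then (\ref{model}) has an exact solution $e^{i\Lambda z}F_n((\omega-\Lambda)z)$, with $F_n$ $2\pi$-periodic, such that $u_n-e^{i\vartheta}F_n(\omega z-\vartheta)\to0$ for every $n$ as $z\to\infty$, where $\dot\vartheta\to\Lambda$. The transmitted fraction $P_t(z)/(\sigma a^2z)$ has a limit, equal to $T(U_0,k)+O(a)$.}

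\emph{If $\omega_F(U_0)$ lies in $(-2,2)$ and $2\omega_F-\lambda_0<-2$, then for every small $a$ and every $\theta_0,w$ there is a wave number with $\omega=\omega_F+O(a)$ for which}
\begin{equation}
|P_t(z)|\le Ca\qquad\text{\emph{for all }}z\ge0 .\label{bounded}
\end{equation}

\noindent\textbf{Theorem 2.} \emph{Let $k\in(0,\pi)$, and suppose that the solution of}
\begin{equation}
dU/d\tau=\Gamma(U),\qquad U(0)=U_0,\label{ode}
\end{equation}
\emph{stays in $\mathcal S$ for $0\le\tau\le\tau_0$. Then, as $a\to0$, uniformly in $\tau\in[0,\tau_0]$, $\theta_0$ and $w$,}
\begin{equation}
|u_0(\tau/a^4)|\to U(\tau),\qquad a^2P_t(\tau/a^4)\to\sigma\int_0^\tau T(U(s),k)\,ds .\label{limit}
\end{equation}
\emph{The same holds if the wave number depends on $a$ and tends to $k$.}
\medskip

Equation (\ref{ode}) has a unique forward solution. Indeed, $\Gamma\ge0$ is continuous, it is smooth except where $\lambda=2\omega+2$, and it vanishes from that amplitude on.

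We prove both theorems together, using a compact interval $\mathcal I\subset\mathcal S$ and a parameter $\kappa$. For Theorem 1 (the \emph{closed case}), $\mathcal I$ is a small neighborhood of $U_0$ on which $2\omega-\lambda<-2$, and $\kappa=0$. For Theorem 2 (the \emph{open case}), $\mathcal I$ contains $[U_0,U(\tau_0)]$ in its interior, and $\kappa>0$ is small and fixed. It will be sent to zero after $a$. In both cases $a$ is small enough, depending on $\kappa$. The constants $C,c>0$ are independent of $a$ and $\kappa$, and locally uniform in $k$.

\medskip
We begin by constructing two-frequency states at the impurity site, of the form $e^{i\vartheta}F(\rho;\varphi)$ with
\[
\varphi=\omega z-\vartheta,\qquad F=\sum_mc_me^{im\varphi},\qquad c_0=\rho\in\mathcal I .
\]
If $\dot\vartheta=\Lambda$, harmonic $m$ has frequency $\nu_m=\Lambda+m(\omega-\Lambda)$. Thus $\nu_1=\omega$, $\nu_m>2$ for $m\le0$, and in the closed case $\nu_m<-2$ for $m\ge2$. To avoid the band edge in the open case, put $\tilde\nu_m=\nu_m-i\kappa_m$, where $\kappa_m=\kappa$ for $m\ge2$ and $\kappa_m=0$ otherwise. We solve
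\begin{equation}
[\nu_m-2y(\tilde\nu_m)]\,c_m=N_m+\sigma a\,\delta_{m,1}+i\mu\,\delta_{m,0}\label{family}
\end{equation}
for $c_m$ ($m\neq0$) and real $\Lambda,\mu$. Here $N_m$ are the Fourier coefficients of $V(|F|^2)F$.

These equations define a smooth map from sequences with $\sum(1+|m|)|c_m|<\infty$ to summable sequences. At $a=0$ they are solved by $F=\rho$, $\Lambda=\lambda(\rho)$, $\mu=0$. The linearization acts on $(c_m,\bar c_{-m})$, $m\ge1$, by a $2\times2$ block with determinant $\Delta(m(\omega-\lambda))+O(\kappa^{1/2}m)$. By (\ref{S}) the inverse of this block is $O(1/m)$. For $m=0$ the linearization is $\rho D'(\lambda)\,\delta\Lambda-i\,\delta\mu$, which is also invertible. The implicit function theorem gives a solution that is smooth in $(\rho,a,\omega)$, with
\begin{equation}
|\Lambda-\lambda|+|\partial_\rho(\Lambda-\lambda)|+\sum_{m\ne0}|m|\,(|c_m|+|\partial_\rho c_m|)\le Ca .\label{small}
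\end{equation}

At first order, $c_1=X\equiv\sigma ad_1/\Delta_1$ and $\bar c_{-1}=X'\equiv\sigma aB/\Delta_1$. The quadratic part of $V(|F|^2)F$ at $F=\rho+\eta$ is
\[
\frac B\rho\left[\eta^2+2|\eta|^2-\chi(\eta+\bar\eta)^2\right],\qquad\chi=\frac{\rho^2}{1+\rho^2}.
\]
The block $m=2$ is therefore driven by
\[
Q=\frac B\rho\left[X^2+2XX'-\chi(X+X')^2\right]
\]
and by the expression $Q'$ with $X$ and $X'$ exchanged. For $\kappa=0$ its solution is $(d_2Q+BQ')/\Delta_2=a^2C_2(\rho)$. Hence, for fixed $\kappa$,
\begin{equation}
c_1=X+O(a^2),\qquad c_2=a^2[C_2+O(\kappa^{1/2})]+O(a^3),\qquad \sum_{|m|\ge3}|c_m|=O(a^3).\label{expansion}
\end{equation}

Let $\mathcal V'=V$. Both $\sum\Im(\bar c_mN_m)$ and $\sum m\Im(\bar c_mN_m)$ vanish, because they are the means of $\Im(V|F|^2)$ and of $\frac12\partial_\varphi\mathcal V(|F|^2)$. Multiplying (\ref{family}) by $\bar c_m$ and by $m\bar c_m$, summing, and taking imaginary parts gives
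\[
\rho\mu=2\sum_{m\ge2}(m-1)\Im y(\tilde\nu_m)\,|c_m|^2=O(a^4).
\]
In the closed case all these $y(\nu_m)$ are real, and the two identities become
\begin{equation}
\mu=0,\qquad |c_1|^2=a\Im c_1 .\label{circle}
\end{equation}
In that case, for constant $\rho$ and $\dot\vartheta=\Lambda$,
\begin{equation}
u_n=e^{i\vartheta}\sum_mc_me^{im\varphi}y(\nu_m)^{|n|}+2a\sin(k|n|)\,e^{i\omega z}\mathbf 1_{n<0}\label{exact}
\end{equation}
is an exact solution of (\ref{model}).

\medskip
Now we reduce the initial value problem to the impurity site. Let $H$ be the hopping operator on the sites $n\ge1$, let $\delta_1$ be the first unit vector, and put $\ell(t)=(1+t)^{-3/2}$. In terms of Bessel functions,
\[
Y_n(t)\equiv i(e^{itH})_{n1}=i^n\frac{nJ_n(2t)}t,\qquad\int_0^\infty Y_n(t)e^{-i\nu t}dt=y(\nu)^n .
\]
Van der Corput's lemma gives $|J_n(2t)|\le Cnt^{-1/2}$. Since $(e^{itH})_{nl}=-i\sum_{j=0}^{\min(n,l)-1}Y_{|n-l|+1+2j}$, we obtain
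\begin{equation}
|(e^{itH})_{nl}|\le Cn^2l^2\ell(t).\label{decay}
\end{equation}
Write $Y=Y_1$ and define, for $\Im\nu\le0$,
\[
K_\nu(t)=\int_0^\infty Y(t+s)e^{-i\nu s}ds,\qquad K_\nu(0)=y(\nu),\qquad \partial_tK_\nu=i\nu K_\nu-Y .
\]
This is the first component of $e^{itH}$ applied to the sequence $y(\nu)^n$. Off the band,
\[
K_\nu(t)=\frac1{2\pi}\int_{-2}^2\frac{\sigma(\xi)e^{i\xi t}}{\nu-\xi}\,d\xi .
\]
So $K_\nu$ and its $\nu$-derivatives are $O(\ell)$, uniformly at a positive distance from the band. Also $K_\omega=O(\ell)$, by one integration by parts in the expansion $Y=t^{-3/2}(b_+e^{2it}+b_-e^{-2it})+O(t^{-5/2})$.

Put $f=u_0$, and let $v$ solve
\[
-i\dot v=Hv+f\delta_1,\qquad v_n(0)=U_0e^{i\theta_0}y(\lambda_0)^n+\tfrac12(w_n+w_{-n}).
\]
For $n\ge1$, $u_{\pm n}-v_n$ is the free evolution of the remaining data. This consists of $\pm\frac12(w_n-w_{-n})$ and, on the left, of $iae^{-ikn}=2a\sin kn+iay(\omega)^n$. Only the standing wave $2a\sin(kn)e^{i\omega z}$ does not tend to zero at fixed $n$. Therefore
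\begin{align}
-i\dot f&=V(|f|^2)f+2v_1+\sigma ae^{i\omega z}+iaK_\omega(z),\label{scalar}\\
v_1&=Y*f+U_0e^{i\theta_0}K_{\lambda_0}(z)+O(a\ell),\qquad u_1=v_1+O(a\ell),\nonumber
\end{align}
where $*$ is convolution on $[0,z]$.

By (\ref{small}), the map $\rho e^{i\vartheta}\mapsto e^{i\vartheta}F(\rho;\omega z-\vartheta)$ is $C^1$-close to the identity. As long as $\rho$ stays in $\mathcal I$, we can therefore define $\rho(z)$ and $\vartheta(z)$ by
\[
f=\sum_mg_m,\qquad g_m=c_m(\rho)e^{i\vartheta+im\varphi}.
\]
Then $|f|=\rho+O(a)$ and $g_0(0)=U_0e^{i\theta_0}+O(a)$. The departure from a two-frequency state is measured by
\[
p=\dot\rho+i\rho\,[\dot\vartheta-\Lambda(\rho)],\qquad e_m=\dot g_m-i\nu_mg_m .
\]
The quantities $e_m$ and $\dot\nu_m$ are real-linear in $p$, with $e_0=pe^{i\vartheta}$ and $\sum_{m\ne0}|e_m|\le Ca|p|$. Integrating the $s$-derivative of $K_{\tilde\nu_m(s)}(z-s)g_m(s)$ gives
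\begin{equation}
Y*g_m=y(\tilde\nu_m)g_m-K_{\tilde\nu_m(0)}(z)g_m(0)-\int_0^z\Big[K_{\tilde\nu_m}(z-s)(e_m-\kappa_mg_m)+\partial_\nu K_{\tilde\nu_m}(z-s)\,\dot\nu_mg_m\Big]ds .\label{memory}
\end{equation}
In the integrand $\tilde\nu_m$, $\dot\nu_m$, $e_m$ and $g_m$ are taken at $s$. The last term is absent for $m=1$.

The terms with $\kappa_m$ add up to $O(\kappa^{1/2}a^2)$. This is because $|K_{\nu-i\kappa}(t)|\le\int_0^\infty|Y(t+s)|e^{-\kappa s}ds$ for real $\nu$, and this majorant has integral $O(\kappa^{-1/2})$. Substituting (\ref{memory}) in (\ref{scalar}) and using (\ref{family}), we find
\begin{equation}
\sum_me_m+2i\sum_m\int_0^z\Big[K_{\tilde\nu_m}(z-s)e_m+\partial_\nu K_{\tilde\nu_m}(z-s)\,\dot\nu_mg_m\Big]ds=b(z),\qquad |b|\le C(a\ell+\kappa^{1/2}a^2).\label{volterra}
\end{equation}
Along the given trajectory, this is a linear Volterra equation for $p$. We claim that
\begin{equation}
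|p(z)|\le C\,[a\ell(z)+\kappa^{1/2}a^2]\qquad\text{as long as }\rho\in\mathcal I .\label{pbound}
\end{equation}

To prove the claim we freeze the coefficients, in the spirit of \cite{bp,kop}. We need the following elementary fact:
\begin{equation}
|E|\le C\ell\ \text{ and }\ \|E\|_{L^1}\le\tfrac12\quad\Longrightarrow\quad\sum_{j\ge1}|E^{*j}|\le C'\ell .\label{neumann}
\end{equation}
It holds because one of the $j$ arguments in $E^{*j}(t)$ is at least $t/j$, so that $|E^{*j}(t)|\le Cj^{5/2}2^{1-j}\ell(t)$. Note also that $\ell*\ell\le C\ell$.

Multiply (\ref{volterra}) by $e^{-i\vartheta(z)}$. For $a=0$ and frozen $\rho$, the left side becomes $p+\mathsf k_\rho*p$, where
\[
\mathsf k_\rho(t)p=2ie^{-i\lambda t}\left[K_\lambda(t)\,p+\rho\lambda'(\rho)\,\partial_\nu K_\lambda(t)\Re p\right].
\]
Put $G=(D_+-V)/\Omega$, $G^*=(V-D_-)/\Omega$ and $G_0=G(0)=\lambda/V$. Under the transform $\int_0^\infty e^{-i\Omega t}(\cdot)\,dt$, the differential equation for $K_\nu$ gives
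\[
2ie^{-i\lambda t}K_\lambda\mapsto G-1,\qquad 2ie^{-i\lambda t}\partial_\nu K_\lambda\mapsto(G-G_0)/\Omega .
\]
Since $\rho\lambda'=2B/G_0$, the symbol of $1+\mathsf k_\rho*$ acting on $(p,\bar p)$ has determinant
\[
GG^*+B(G-G^*)/\Omega=-\Delta(\Omega)/\Omega^2 .
\]
Thus the choice of $p$ as unknown removes the double zero of $\Delta$, and by (\ref{S}) no other zero is present.

The Paley--Wiener theorem \cite{gls} states that a matrix kernel $\mathsf k\in L^1(0,\infty)$ has a resolvent kernel in $L^1$ if $\det(1+\hat{\mathsf k})\ne0$ on the closed half-plane. It applies to $\mathsf k_\rho$. The resolvent is in fact $O(\ell)$, uniformly on $\mathcal I$. To see this, fix $\rho_1\in\mathcal I$ and truncate $\mathsf k_{\rho_1}$ at a large value of $t$. The resolvent of the truncation is bounded in $L^1$ independently of the cutoff. It decays exponentially, because the truncated kernel remains invertible after multiplication by a slowly growing exponential. For $\rho$ near $\rho_1$, the rest of $\mathsf k_\rho$ is $O(\ell)$ and small in $L^1$. So (\ref{neumann}) applies, and compactness of $\mathcal I$ gives uniformity.

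Suppose now that $|p|\le a^{1/2}$ on $[0,Z]$. For $s\le z\le Z$ we have
\[
|\rho(s)-\rho(Z)|+\big|\vartheta(z)-\vartheta(s)-\lambda(\rho(Z))(z-s)\big|\le Ca^{1/2}(1+Z-s)^2 .
\]
Together with (\ref{small}), this shows that the true kernel differs from $\mathsf k_{\rho(Z)}(z-s)$ by at most
\[
C\ell(z-s)\min\{1,a^{1/2}(1+Z-s)^2\}.
\]
The instantaneous term differs from $p$ by $O(a|p|)$. Applying the frozen resolvent and evaluating at $Z$, we obtain
\[
|p|\le C(|b|+\ell*|b|)+E*|p|,\qquad E(t)=C\ell(t)\min\{1,a^{1/2}(1+t)^2\}.
\]
Since $\|E\|_{L^1}\le Ca^{1/8}$, (\ref{neumann}) yields the bound in (\ref{pbound}). This improves the assumption $|p|\le a^{1/2}$. As $p(0)=O(a)$ by (\ref{volterra}), the claim follows by continuity.

\medskip
We can now compute the transmitted power. By (\ref{memory}) and (\ref{pbound}),
\[
u_1=\sum_my(\tilde\nu_m)g_m+O(a\ell+\kappa^{1/2}a^2).
\]
Up to the same error, $2\Im(\bar fu_1)$ is thus a function of $(\rho,\varphi)$. Its mean over $\varphi$ is $\sigma|c_1|^2$, plus $O(a^4)$ in the open case. Its oscillating part and the $\rho$-derivative of that part are $O(a)$. Because $\dot\varphi=\omega-\Lambda+O(|p|)$ and $\omega\neq\Lambda$, the oscillating part is the $z$-derivative of an $O(a)$ function, up to $O(a|p|)$. Hence
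\begin{equation}
P_t(z)=\sigma\int_0^z|c_1(\rho(s))|^2ds+O(a+\kappa^{1/2}a^2z).\label{Pt}
\end{equation}

In the closed case $|p|\le Ca\ell$ is integrable. So $\rho$ never leaves $\mathcal I$, and
\begin{equation}
\rho\to\rho_\infty=U_0+O(a),\qquad|\rho-\rho_\infty|\le Ca(1+z)^{-1/2},\qquad\dot\vartheta\to\Lambda(\rho_\infty).\label{conv}
\end{equation}
With (\ref{expansion}) and (\ref{Pt}), this gives the limit of the transmitted fraction in Theorem 1.

To tune the angle, fix $a$, $\theta_0$ and $w$. For each $z$, the solution of (\ref{scalar}) depends continuously on $\omega$. The convergence in (\ref{conv}) is uniform, so $\rho_\infty$ is continuous in $\omega$. Moreover,
\[
\frac{\Re c_1(\rho_\infty)}a=-\frac{\sigma d_1(Ad_1+B^2)}{|\Delta_1|^2}\bigg|_{U_0}+O(a),
\]
and $\partial_\omega d_1<0$. The left side therefore changes sign between $\omega_F-La$ and $\omega_F+La$, for a large constant $L$, and it vanishes at some $\omega$ in between. There $|c_1|=O(a^2)<a$, so (\ref{circle}) forces
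\begin{equation}
c_1(\rho_\infty)=0 .\label{tuned}
\end{equation}
The rate in (\ref{conv}) would only bound $P_t$ by a logarithm. We improve it with a balance law, which will also give Theorem 2.

\medskip
Let $q(v)=\langle v,(H-\omega)v\rangle$ and
\[
\mathcal E(f,v)=\mathcal V(|f|^2)-\omega|f|^2+2\sigma a\Re(\bar fe^{i\omega z})+4\Re(\bar fv_1)+2q(v).
\]
In the frame rotating with $e^{i\omega z}$, this is the Hamiltonian of the equations for $(f,v)$ without the term $iaK_\omega$. Consequently
\begin{equation}
\dot{\mathcal E}=-2\Re\big[\,\overline{iaK_\omega}\,(\dot f-i\omega f)\big]=O(a\ell).\label{balance}
\end{equation}
For $a=0$, the value of $\mathcal E$ on the localized mode is a function $\mathcal E_0(U)$, equal to its energy minus $\omega P$. The stationary equation gives $\mathcal E_0'=(\lambda-\omega)P'>0$.

We split $v=\psi+R$, with $\psi_n=\sum g_my(\nu_m)^n$. The sum runs over $m\ne1$ in the closed case and over $m\le0$ in the open case, so $\psi$ decays exponentially. Let $h$ be the sum of the remaining $g_m$. Then
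\[
-i\dot R=HR+h\delta_1+S,\qquad|S_n|\le C|p|e^{-cn},\qquad\sum_nn^2|R_n(0)|\le Ca .
\]
By (\ref{decay}), $|R_n|\le Cn^2[a\ell+\ell*(|h|+|p|)]$. Expanding $\mathcal E$ in $R$ therefore gives
\begin{equation}
\mathcal E=\mathcal G(\rho,\varphi)+2q(R)+O\big(a\ell+\ell*(|h|+|p|)\big).\label{split}
\end{equation}
Here $\mathcal G=\mathcal E(f,\psi)$ depends only on $(\rho,\varphi)$, and equals $\mathcal E_0(\rho)+O(a)$ in $C^1$. We denote by
\[
Wg=i\int_0^ze^{i(z-s)H}\delta_1\,g(s)\,ds
\]
the field radiated by a signal $g$ at the impurity.

In the closed case $h=g_1=c_1(\rho)e^{i\omega z}$ and $R_n=(Wg_1)_n+O(n^2a\ell)$. By dominated convergence, $(Wg_1)_n-g_1y(\omega)^n\to0$. So $u$ approaches the state (\ref{exact}) with $\rho=\rho_\infty$, as stated in Theorem 1.

Assume in addition (\ref{tuned}), so that $|g_1|\le Ca|\rho-\rho_\infty|$. We compare the terms of (\ref{split}) with their limits at infinity.

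First, $\mathcal G(\rho_\infty,\varphi)$ does not depend on $\varphi$. Indeed, at $\rho=\rho_\infty$ and $\dot\vartheta=\Lambda$ the pair $(f,\psi)$ solves the Hamiltonian equations exactly, and $\varphi$ runs over the whole circle.

Second, $\mathcal E(z)-\mathcal E(\infty)=O(a\ell)$. To see this, insert $\dot f-i\omega f=\sum_m[i(\nu_m-\omega)g_m+e_m]$ in (\ref{balance}). The terms with $e_m$ contribute $O(a^2\ell^2)$. For $m\ne1$, the differential equation for $K_\nu$ gives
\[
i(\nu_m-\omega)\bar K_\omega g_m=\frac d{dz}\Big[\overline{(K_\omega-K_{\nu_m})}\,g_m\Big]+\dots,
\]
where the omitted terms sum to $O(\ell|p|)$. Integration from $z$ to infinity gives the assertion.

Third, an integration by parts yields
\[
(H-\omega)Wg_1=-g_1\delta_1+g_1(0)e^{izH}\delta_1-iWe_1 .
\]
So $(H-\omega)R=-g_1\delta_1+O(n^2a\ell)$ at site $n$. In
\[
\frac d{dz}q(R)=2\Re\langle(H-\omega)R,\,i(g_1\delta_1+S)\rangle
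\]
the term quadratic in $g_1$ is purely imaginary and drops out. By (\ref{conv}), the rest is $O(a^2(1+z)^{-2})$. Hence $q(R)$ differs from its limit by $O(a^2/(1+z))$.

Since $\partial_\rho\mathcal G\ge c$, these three facts and (\ref{split}) give
\[
|\rho-\rho_\infty|\le\frac{Ca}{1+z}+Ca\,\ell*|\rho-\rho_\infty| .
\]
By (\ref{neumann}), $|\rho-\rho_\infty|\le Ca/(1+z)$. Thus $|c_1(\rho)|\le Ca^2/(1+z)$, and (\ref{Pt}) gives (\ref{bounded}). This proves Theorem 1.

\medskip
We turn to the open case. Let $z\le\tau_0/a^4$ be such that $\rho\in\mathcal I$ on $[0,z]$. All $L^2$ norms and Fourier transforms $\hat g(\nu)=\int_0^zg(s)e^{-i\nu s}ds$ refer to this interval. By (\ref{pbound}), $\|p\|_{L^2}\le C\kappa^{1/2}$. By (\ref{balance}) and (\ref{split}),
\begin{equation}
\mathcal E_0(\rho(z))-\mathcal E_0(U_0)=-2q(R(z))+O(a).\label{reduced}
\end{equation}
The sine transform, which diagonalizes $H$, gives for any bounded function $\Phi$
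\begin{equation}
\langle Wg,\Phi(H)Wg\rangle=\frac1{2\pi}\int_{-2}^2\Phi(\nu)\sigma(\nu)|\hat g(\nu)|^2d\nu .\label{plancherel}
\end{equation}
In particular $\|Wg\|\le C\|g\|_{L^2}$. A source at site $l$ obeys the same bound with an extra factor $l$, since $|\sin l\xi|\le l|\sin\xi|$. Applying this to $S$ and to $\sum_{m\ge3}g_m$, we obtain
\[
\|R-Wg_1-Wg_2\|\le C\kappa^{1/2},\qquad\|Wg_2\|\le C .
\]

The elastic wave $Wg_1$ may have a norm of order $1/a$, but it contributes little to $q$. We have
\[
|\nu-\omega|\,|\hat g_1|\le Ca+|\hat e_1|,\qquad\|g_1\|_{L^2}^2\le Ca^{-2},\qquad\|e_1\|_{L^2}^2\le Ca^2\kappa .
\]
Splitting the integral (\ref{plancherel}) at $|\nu-\omega|=a^2\kappa^{1/2}$ gives
\[
\langle Wg_1,|H-\omega|Wg_1\rangle\le C\kappa^{1/2}+Ca^2\log\frac4{a^2\kappa^{1/2}}\le C\kappa^{1/2}.
\]
The Cauchy--Schwarz inequality for the form $|H-\omega|$ then shows that $q(R)=q(Wg_2)+O(\kappa^{1/4})$.

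By (\ref{plancherel}),
\[
q(Wg_2)=\int_0^z\!\!\int_0^z\bar g_2(s)\,\mathcal L(s-s')\,g_2(s')\,ds'\,ds,
\]
where $\mathcal L(t)=O(\ell(|t|))$ has Fourier transform $(\nu-\omega)\sigma(\nu)$. For fixed $\kappa$ and $t$, (\ref{pbound}) gives $g_2(s-t)=g_2(s)e^{-i\nu_2(s)t}+o(a^2)$, uniformly in $s$. The ends of the interval contribute $O(a^4z^{1/2})=O(a^2)$. Since $\mathcal L$ is integrable, it follows that
\[
q(Wg_2)=\int_0^z(\nu_2-\omega)\,\sigma(\nu_2)\,|c_2|^2ds+o(1)\qquad(a\to0).
\]
This step needs only the continuity of $\sigma$, so it remains valid when $\nu_2$ reaches the band edge. Using $\nu_2-\omega=\omega-\Lambda$, (\ref{expansion}) and (\ref{Gamma}), we turn (\ref{reduced}) into
\begin{equation}
\mathcal E_0(\rho(z))-\mathcal E_0(U_0)=a^4\int_0^z\mathcal E_0'(\rho)\,\Gamma(\rho)\,ds+O(\kappa^{1/4})+o(1).\label{integral}
\end{equation}

Take any sequence of data with $a\to0$, and let $\kappa\to0$ slowly enough along it. Stop $\rho$ when it first reaches an end of $\mathcal I$. By (\ref{integral}), the functions $\tau\mapsto\mathcal E_0(\rho(\tau/a^4))$ are within $o(1)$ of a uniformly Lipschitz family. Every subsequential limit of $\rho(\tau/a^4)$ solves (\ref{ode}) up to the limiting stopping time, and by uniqueness it equals $U(\tau)$. As $U(\tau)$ stays in the interior of $\mathcal I$, no stopping occurs before $\tau_0$ when $a$ is small. This gives the first limit in (\ref{limit}), and (\ref{Pt}) gives the second. All estimates are locally uniform in $k$, so Theorem 2 is proved.

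\medskip
Finally, we apply the two theorems at a Fano resonance. Three behaviors occur.

\emph{The resonance is permanent if $2\omega_F-\lambda<-2$.} This is Theorem 1, and its hypotheses hold on an open set of parameters. For example, $\beta=16$, $\epsilon=11$ and $U_0=1$ give $V=3$, $B=4$ and $\lambda=\sqrt{13}$. The right side of (\ref{S}) is about $4.58$. The resonance lies at $\omega_F=2\sqrt{13}-\sqrt{53}\approx-0.07$, close to the band center, and $2\omega_F-\lambda\approx-3.74$.

\emph{The resonance is transient if $2\omega_F-\lambda>-2$ and $U^2d_2\ne B$.} For $d_1=0$, (\ref{Gamma}) reduces to
\[
|C_2|=\frac{\sigma^2\,|B-U^2d_2|}{U(1+U^2)\,B\,|\Delta_2|},
\]
so $\Gamma(U_0)>0$. The function $d_1(U)$ is analytic and positive for large $U$, so its zeros are isolated. Thus $T(U(\tau),k)>0$ for small $\tau>0$. By Theorem 2, a nonzero fraction of the beam has been transmitted at $z=\tau/a^4$ in the limit $a\to0$. No correction of the angle that vanishes with $a$ can prevent this. The condition $U^2d_2\ne B$ holds whenever $U^2\ge\lambda/V$. Indeed, $D$ is concave with $D'>1$ on $(2,\infty)$, which gives $d_2>\lambda-\omega$ and $B<(\lambda/V)(\lambda-\omega)$ at resonance.

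For the values $\beta=10$, $\epsilon=5$ of \cite{naether}, one has $A=\frac52+V-V^2/10$, while
\[
D(\tfrac32\lambda+1)^2\ge12+\tfrac94V^2>(\tfrac52+V)^2 .
\]
Since $A=D(2\lambda-\omega_F)$, every resonance for these values has $2\omega_F-\lambda>-2$. At $U=1.51$ the two sides of (\ref{S}) are about $2.12$ and $2.17$, and $U^2>\lambda/V$. Both inequalities persist for larger $U$. All the resonances with $U_0\ge1.51$, which extend up to $U_0\approx1.9$, are therefore transient.

\emph{The resonance tunes itself at the border $2\omega_F-\lambda=-2$.} Suppose that this equality holds at some $U_*\in\mathcal S$, with $\omega_F\in(-2,2)$ and $U_*^2d_2\ne B$, and set $\omega=\omega_F(U_*)$. Then $\Gamma\ge c\sqrt{U_*-U}$ on an interval $(U_-,U_*)$, and $\Gamma=0$ for $U\ge U_*$. Starting from any $U_0$ in that interval, $U(\tau)$ reaches $U_*$ at a finite $\tau_*$ and stays there. For any $\tau_*\le\tau_1<\tau_2$, the fraction of the beam transmitted between $\tau_1/a^4$ and $\tau_2/a^4$ tends to zero with $a$. The power of the localized mode then needs no precise adjustment.

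An example is $U_*^2=3$, $k=\pi/3$, $V=2\sqrt3$ and $A=3\sqrt5$, which corresponds to $\beta\approx17.30$ and $\epsilon\approx7.79$. Here $\lambda=4$, the two sides of (\ref{S}) are about $3.24$ and $5.97$, and $U_*^2>\lambda/V$. The border is given by $A=D(\frac32\lambda+1)$. At fixed $\beta,\epsilon$, the two sides of this equation have $V$-derivatives $1/2$ and about $1.36$. The root is therefore simple, and self-tuning occurs, at a suitable angle, on an open set of $(\beta,\epsilon)$.

\medskip
In conclusion, the position of $2\omega-\lambda$ relative to the band determines whether the Fano resonance of a saturable impurity survives a continuous beam. Outside the band, the mirror reflects unlimited power with a bounded total leak. Inside, it generically detunes over a distance of order $a^{-4}$, following (\ref{ode}). At the border, the beam drives the mode into resonance. Our results require a small beam amplitude, for which we give no explicit threshold. They leave open distances beyond order $a^{-4}$ at the border and in the degenerate case $U^2d_2=B$. They also exclude localized modes that carry an internal mode, such as the one with $U_0=1.36$ simulated in \cite{naether}.

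\end{document}
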